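\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem{opq}{Open Question}

\newcommand{\D}{\Delta}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Regular Hypergraphs of High Girth Can Have Smaller $k$-Matchings than Random Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-matching in a hypergraph is a set of edges that covers no vertex more than $k$ times. We show that high girth does not guarantee $k$-matchings as large as those of a random regular hypergraph. Let $r$ be large, let $\D$ be even and at most polynomial in $r$, and let $k$ be odd with $32r^2\le k\le \D-32r^2$. Then the random $r$-uniform $\D$-regular hypergraph has an almost perfect $k$-matching. We construct $r$-uniform $\D$-regular hypergraphs, with girth tending to infinity, in which every $k$-matching falls short by a linear amount. A dual statement holds for $k$-independent sets. This answers the version with capacities of a question of Bal and Bennett; the case $k=1$ remains open. The obstruction is one of parity, and it cannot be seen in any bounded neighborhood. We also show that for $r\ge3$ no local algorithm finds an almost perfect matching, however large the degree.
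\end{abstract}

\section{Introduction}

A \textbf{$k$-matching} in a hypergraph $H$ is a set of edges such that every vertex lies in at most $k$ of them. A vertex that lies in exactly $k$ of them is \textbf{saturated}. A \textbf{$k$-independent set} is a set of vertices that meets every edge in at most $k$ vertices. We write $\nu_k(H)$ and $\alpha_k(H)$ for the largest sizes of such sets. If $H$ is $r$-uniform, then $\nu_1$ is the matching number and $\alpha_{r-1}$ is the independence number. If $H$ is also regular and has $n$ vertices, then double counting shows that $\nu_k(H)$ and $\alpha_k(H)$ are at most $kn/r$. We call a $k$-matching \textbf{almost perfect} if it has $kn/r-o(n)$ edges.

The \textbf{girth} of $H$ is the length of its shortest Berge cycle, which is half the girth of its vertex--edge incidence graph. Let $\cH(n,r,\D)$ be a uniformly random $r$-uniform $\D$-regular hypergraph on $n$ vertices. In statements about this model, $r$ and $\D$ are fixed and $n\to\infty$ through multiples of $r$.

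Around a typical vertex, $\cH(n,r,\D)$ looks the same as any $r$-uniform $\D$-regular hypergraph of high girth. For this reason the random greedy algorithms for matchings and independent sets perform equally well in the two settings \cite{BB,NV}. In this paper we ask whether the random hypergraph is the worst case when the greedy solution is replaced by the best one.

\subsection{Matchings}

Cooper, Frieze, Molloy and Reed \cite{CFMR} showed that $\cH(n,r,\D)$ has a perfect matching with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. We abbreviate this to w.h.p.} once $\D$ passes a threshold of order $e^{r}$. Bal and Bennett \cite[Section 5]{BB} asked how much of this is forced by the girth alone.

\begin{question}\label{q:worse}
Are there $r$-uniform $\D$-regular hypergraphs of arbitrarily high girth whose matching number or independence number, as a proportion of the number of vertices, is smaller than that of $\cH(n,r,\D)$?
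\end{question}

\begin{question}\label{q:perfect}
Given $r\ge3$, is there a $\D$ for which every sequence of $r$-uniform $\D$-regular hypergraphs with girth tending to infinity has almost perfect matchings?
\end{question}

For graphs the answer to Question \ref{q:perfect} is yes \cite{FH}. For $r\ge3$ there are two natural ways to try for the same answer. One is to prove a general principle that hypergraphs of high girth are never worse than random ones. The other, proposed in \cite{BB}, is to find the matching with a local algorithm. We show that the general principle is false and that no such algorithm exists.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every prime $p$ and every $C\ge1$ there is an $r_0$ with the following property. Let $r\ge r_0$, and let $\D\le r^C$ be a positive multiple of $p$. Then there is a sequence of $r$-uniform $\D$-regular hypergraphs $H_\ell$, with girth tending to infinity, such that
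\[
\nu_k(H_\ell)\le\Bigl(k-\frac1{4r\D}\Bigr)\frac{|V(H_\ell)|}{r}
\]
for every $k$ that is not divisible by $p$.
\end{theorem}

The random hypergraph has no such defect.

\begin{theorem}\label{thm:random}
Fix $r\ge3$, $\D$ and $k$ with $32r^2\le k\le\D-32r^2$. Then w.h.p.
\[
\nu_k(\cH(n,r,\D))=\frac{kn}{r}-o(n).
\]
\end{theorem}

Taking $p=2$, we obtain a positive answer to Question \ref{q:worse} for $k$-matchings.

\begin{corollary}\label{cor:match}
Fix $C>2$ and let $r$ be sufficiently large. Let $\D\le r^C$ be even, and let $k$ be odd with $32r^2\le k\le\D-32r^2$. Then $\cH(n,r,\D)$ w.h.p.\ has an almost perfect $k$-matching. However, there are $r$-uniform $\D$-regular hypergraphs of arbitrarily high girth in which every $k$-matching leaves at least a $1/(4r\D)$ proportion of the vertices unsaturated.
\end{corollary}

We do not know of an earlier example of a standard packing problem for which regular hypergraphs of arbitrarily high girth are worse than random ones. Our examples need $k$ to be large, and we do not settle either question for $k=1$. Section \ref{sec:rmk} explains what is missing.

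We turn to the second approach. A \textbf{local algorithm} of radius $R$ gives the vertices and edges independent uniform labels from $[0,1]$. It decides whether to select an edge by a measurable rule that depends only on the isomorphism type of the labelled ball of radius $R$ around that edge in the incidence graph. We require the selected edges to form a matching, almost surely, in every $r$-uniform $\D$-regular hypergraph of sufficiently high girth. In these hypergraphs all vertices have the same probability of being left uncovered.

\begin{theorem}\label{thm:local}
For all $r\ge3$ and $\D\ge2$ there is an $\eps>0$ such that every local algorithm, of any radius, leaves each vertex uncovered with probability at least $\eps$.
\end{theorem}

\subsection{Independent sets}

Exchanging the roles of vertices and edges preserves the girth and turns $k$-matchings into $k$-independent sets. So Theorems \ref{thm:main} and \ref{thm:random} also address the other half of Question \ref{q:worse}.

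\begin{corollary}\label{cor:ind}
Fix a prime $p$ and $C>2$, and let $\D$ be sufficiently large. Let $r\le\D^C$ be a multiple of $p$, and let $k$ be a non-multiple of $p$ with $32\D^2\le k\le r-32\D^2$. Then w.h.p.\ $\alpha_k(\cH(n,r,\D))=kn/r-o(n)$. However, there are $r$-uniform $\D$-regular hypergraphs $H$ of arbitrarily high girth with
\[
\alpha_k(H)\le\Bigl(k-\frac1{4r\D}\Bigr)\frac{|V(H)|}{r}.
\]
\end{corollary}

Note that $k$ can be as large as $r-O(r^{2/C})$ here, while ordinary independent sets correspond to $k=r-1$.

\subsection{The parity obstruction}

Let $\rank_p(H)$ be the rank over $\F_p$ of the incidence matrix of $H$, with rows indexed by vertices and columns by edges. The degree vector of any set of edges lies, modulo $p$, in the column space of this matrix. When the rank is small, most degree vectors are therefore far from being attainable. We will deduce Theorem \ref{thm:main} from the next statement.

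\begin{theorem}\label{thm:rank}
For every prime $p$, every $C\ge1$ and every $\delta>0$ there is an $a_0$ with the following property. Let $a\ge a_0$, $Q=p^{2a}$ and $1\le D\le Q^C$. Then there are $Q$-uniform $D$-regular hypergraphs $H$ of arbitrarily high girth with $\rank_p(H)\le\delta|V(H)|$.
\end{theorem}

What matters for matchings is the range of $D$. The first moment method shows that a random hypergraph has almost perfect $k$-matchings only when its degree is well above its edge size (for $0<k<\D$ and large $r$). A comparison with the random case therefore needs many more edges than vertices, and almost all of the columns must be redundant even though there are no short cycles to explain this.

The paper is organized as follows. In Section \ref{sec:setup} we define the hypergraphs of Theorem \ref{thm:rank}, whose edges are lines over $\F_Q$, and we construct many functions that have low degree on every line. In Section \ref{sec:proofs} we use these functions to prove Theorems \ref{thm:rank} and \ref{thm:main}. In Section \ref{sec:random} we study the random hypergraph and prove Theorems \ref{thm:random} and \ref{thm:local} and Corollary \ref{cor:ind}.

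\subsection{Connections to other results}

\subsubsection{High girth and random graphs: Hoppen and Wormald; Gamarnik and Sudan}

Hoppen and Wormald \cite{HW} showed that a large class of algorithms performs equally well on random regular graphs and on all regular graphs of high girth. Gamarnik and Sudan \cite{GS} showed that local algorithms do not find the largest independent sets in random regular graphs of large degree. The proof of Theorem \ref{thm:local} adapts their interpolation between two runs of an algorithm. Results of this type leave open whether solutions that are out of reach of local algorithms still exist in every graph of high girth. The structures that exist in random regular graphs are the typical processes of Backhausz and Szegedy \cite{BS}. Corollary \ref{cor:match} exhibits a typical structure that can be absent at every girth.

Exact versions of Theorem \ref{thm:random} are studied under the name of occupation problems; see Panagiotou and Pasch \cite{PP}. We need only a crude second moment bound, which we combine with concentration as in Frieze \cite{Fri}.

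\subsubsection{Ranks and codes: L\"uck; Kopparty and Tamo}

In characteristic zero, the normalized rank in a tower of finite covers is determined by the limit, by L\"uck's approximation theorem. His survey \cite{Luck} discusses the corresponding problem modulo $p$. For random sparse matrices over finite fields the rank was found by Coja-Oghlan and Gao \cite{CG}. Theorem \ref{thm:rank} shows that high girth does not imply the random behavior, even when the edges outnumber the vertices by any power of the edge size.

In the language of coding theory, Theorem \ref{thm:rank} gives a code of rate close to $1$ with many more local checks than symbols. The lifted Reed--Solomon codes of Guo, Kopparty and Sudan \cite{GKS} have this feature, and Section \ref{sec:rankproof} borrows their argument with base $p$ digits. Kopparty and Tamo \cite{KT} recently constructed Tanner codes of positive rate beyond the range of constraint counting. In both of these constructions the checks grow with the length of the code, whereas we need their size to stay fixed as the girth grows.

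\subsubsection{Sources of the construction: Anderson; Moret-Bailly; Cartier}

Our proofs are elementary, but the ideas behind them come from arithmetic geometry. Equation \eqref{eqn:periodic} describes torsion points in a family of Anderson $t$-modules \cite{And}. For $1\times1$ matrices these are Drinfeld modules, whose modular curves give good towers of curves over finite fields \cite{Elk}. Our lines imitate Moret-Bailly's pencils of supersingular abelian surfaces \cite{MB}. The extraction of a coefficient in Lemma \ref{lem:extend} is the Cartier operator, a standard way of producing sections in positive characteristic (see e.g.\ \cite{Sch}).

\section{Setting up the construction}\label{sec:setup}

Fix $p$ and $C$, and put
\[
d=\lceil 2C\rceil,\qquad m=2^d,\qquad N=m^2,\qquad q=p^a,\qquad Q=q^2.
\]
Thus $m$ and $N$ do not depend on $a$, and $D\le Q^C\le q^d$. Let $K$ be the algebraic closure of $\F_p$. For a matrix $M$ over a commutative ring of characteristic $p$, we write $M^{(q)}$ for the matrix obtained by raising each entry to the power $q$. This operation respects sums and products of matrices. Over $K$ it has an inverse, which we denote by $M^{(1/q)}$. We use the same notation for other powers of $p$.

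\subsection{Points and lines}

We begin by choosing the directions of the lines.

\begin{claim}\label{clm:directions}
There are $B_1,\dots,B_D\in\Mat_m(\F_q)$ such that $B_i^2=0$ for all $i$, and $B_{i_1}\cdots B_{i_t}\ne0$ whenever $t\ge1$ and consecutive indices are different.
\end{claim}

\begin{proof}
List the elements of $\F_{q^d}$ as $\gamma_1,\dots,\gamma_{q^d}$, and consider the matrix with $(i,j)$ entry
\[
\prod_{h=0}^{d-1}\bigl(\gamma_i^{q^h}-\gamma_j^{q^h}\bigr).
\]
This entry is the norm of $\gamma_i-\gamma_j$. So it lies in $\F_q$, and it vanishes exactly when $i=j$. Expanding the product shows that the matrix has rank at most $2^d=m$. Hence there are column vectors $v_i,w_i\in\F_q^m$ such that $w_i^Tv_j=0$ exactly when $i=j$. In particular, none of these vectors is zero. Put $B_i=v_iw_i^T$ for $i\le D$. Then $B_i^2=0$, and each product in the statement is a nonzero multiple of $v_{i_1}w_{i_t}^T$.
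\end{proof}

Let $\ell,s\ge1$ and $L=\F_{Q^\ell}$. Our set of \textbf{points} is
\[
\Omega=\Mat_m(\F_Q)\times\Mat_{m\times s}(L).
\]
The \textbf{fiber} over $Z$ is the set of points with first coordinate $Z$. For $1\le i\le D$ and $x\in\F_Q$, define $u_i(x)\colon\Omega\to\Omega$ by
\begin{equation}\label{eqn:action}
u_i(x)(Z,z)=\bigl(Z+xB_i,\ z+xB_iz^{(1/q)}\bigr).
\end{equation}
Since $B_i^{(1/q)}=B_i$ and $B_i^2=0$, we have $u_i(x)u_i(x')=u_i(x+x')$. So $u_i$ is an action of the additive group of $\F_Q$. We call its orbits the \textbf{lines} of direction $i$.

Looking at the first coordinate, we see that every line has $Q$ points. No two of the $B_i$ are proportional, because $B_iB_j\ne0=B_iB_i$ for $i\ne j$. So lines of different directions share at most one point. The lines are therefore the edges of a $Q$-uniform $D$-regular hypergraph on $\Omega$.

\begin{claim}\label{clm:girth}
If $s$ is sufficiently large, then there is a set $\Omega'\subseteq\Omega$ with $|\Omega'|\ge|\Omega|/2$ that contains every line it meets, and on which the lines form a hypergraph of girth at least $2\ell$.
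\end{claim}

\begin{proof}
Let $G$ be the group generated by all of the $u_i(x)$. Each $g\in G$ translates $Z$ by a fixed matrix and applies the same $\F_p$-linear map $\theta_g\colon L^m\to L^m$ to each column of $z$. In particular, $|G|$ does not depend on $s$. If $g\ne1$ has a fixed point, then its translation is trivial and $\theta_g$ is not the identity. Such a $g$ fixes at most a $p^{-s}$ proportion of $\Omega$. Take $s$ with $p^s\ge2|G|$, and let $\Omega'$ be the set of points with trivial stabilizer. Then $\Omega'$ is $G$-invariant and $|\Omega'|\ge|\Omega|/2$.

Suppose that $\Omega'$ contains a Berge cycle of length $t<2\ell$. Consecutive edges of the cycle have different directions. Walking around the cycle, we find an element
\[
g=u_{i_t}(x_t)\cdots u_{i_1}(x_1)
\]
that fixes a point of $\Omega'$, where each $x_j\ne0$ and consecutive indices are different. Thus $g=1$. By \eqref{eqn:action},
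\[
\theta_g(z)=z+\sum_{h=1}^tM_h\,z^{(q^{-h})}
\]
for some matrices $M_h$ over $\F_Q$, and $M_t$ is a nonzero multiple of $B_{i_t}\cdots B_{i_1}$. So $M_t\ne0$ by Claim \ref{clm:directions}. But the maps $y\mapsto y^{q^{-h}}$ with $0\le h\le t$ are distinct automorphisms of $L=\F_{q^{2\ell}}$, and so they are linearly independent over $L$. Applying $\theta_g$ to vectors with a single nonzero coordinate, we see that $\theta_g$ is not the identity. This is a contradiction.
\end{proof}

\subsection{Functions of low degree on lines}

Put
\[
w=N(3q+1).
\]
Let $\mathcal W$ be the $K$-vector space of functions $h\colon\Omega\to K$ with the following property: for every point $P$ and direction $i$, there is a polynomial $\varphi\in K[x]$ of degree at most $w$ such that $h(u_i(x)P)=\varphi(x)$ for all $x\in\F_Q$. When $a$ is large, $w$ is of order $\sqrt Q$, so this is a strong restriction on each line. The next lemma is the main step of the proof. Its point is that $w$ depends on neither $\ell$ nor $s$.

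\begin{lemma}\label{lem:extend}
Every $K$-valued function on a single fiber extends to a function in $\mathcal W$.
\end{lemma}

To prove the lemma we place $\Omega$ inside an algebraic variety. Let $X$ be an $m\times m$ matrix of variables, and let $Y_j$, for $j\in\mathbb Z/\ell\mathbb Z$, be $m\times s$ matrices of variables. Let $\mathcal R$ be the quotient of the polynomial ring over $K$ in all of these variables by the entries of the relations
\begin{equation}\label{eqn:periodic}
Y_{j+1}=\bigl(X-X^{(Q)}\bigr)Y_j^{(q)}+Y_j^{(Q)},\qquad j\in\mathbb Z/\ell\mathbb Z.
\end{equation}
For each point $P=(Z,z)$, the values $X=Z$ and $Y_j=z^{(Q^j)}$ satisfy \eqref{eqn:periodic}. So every $f\in\mathcal R$ has a value $f(P)\in K$.

We index the entries of an $m\times m$ matrix by $\nu=1,\dots,N$. For a vector $\beta$ of $N$ nonnegative integers, we write $X^\beta=\prod_\nu X_\nu^{\beta_\nu}$ and $|\beta|=\sum_\nu\beta_\nu$.

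\begin{claim}\label{clm:frob}
Let $E$ be a power of $p$. Every $f\in\mathcal R$ can be written as
\begin{equation}\label{eqn:frob}
f=\sum_{\beta\in\{0,\dots,E-1\}^N}X^\beta f_\beta^{\,E},\qquad f_\beta\in\mathcal R.
\end{equation}
\end{claim}

\begin{proof}
The $E$-th powers in $\mathcal R$ form a subring $\mathcal R^E$, which contains $K$. By \eqref{eqn:periodic}, every entry of every $Y_j$ lies in the ring generated by $\mathcal R^p$ and the entries of $X$. So this ring is all of $\mathcal R$. Taking $E$-th powers shows that $\mathcal R^E$ is generated by $\mathcal R^{pE}$ and the $X_\nu^E$. By induction, $\mathcal R$ is generated by $\mathcal R^E$ and the entries of $X$, for every $E$. Reducing the exponents of $X$ modulo $E$ gives \eqref{eqn:frob}.
\end{proof}

Next we expand the elements of $\mathcal R$ in Taylor series along a line. Let $T$ be another $m\times m$ matrix of variables, and let $K[x][[T]]$ be the ring of formal power series in its entries, with coefficients in $K[x]$. For an integer $c$, let $\mathcal S_c$ be the set of series in which, for every $\beta$, the coefficient of $T^\beta$ has degree at most $c+3q|\beta|$ in $x$. A polynomial of negative degree is understood to be zero. Each $\mathcal S_c$ is a vector space that is closed under $T$-adic limits, and $\mathcal S_c\mathcal S_{c'}\subseteq\mathcal S_{c+c'}$. We say that a matrix lies in $\mathcal S_c$ if all of its entries do.

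\begin{claim}\label{clm:taylor}
For every point $P=(Z,z)$ and direction $i$, there is a $K$-algebra homomorphism $\Lambda\colon\mathcal R\to K[x][[T]]$ such that
\begin{enumerate}
\item[(i)] $\Lambda(X)=Z+xB_i+T$;
\item[(ii)] for $f\in\mathcal R$ and $\xi\in\F_Q$, setting $T=0$ and $x=\xi$ in $\Lambda(f)$ gives $f(u_i(\xi)P)$;
\item[(iii)] if $f$ is represented by a polynomial of total degree at most $c$, then $\Lambda(f)\in\mathcal S_c$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $B=B_i$ and $z_j=z^{(Q^j)}$, and put
\[
y_j=z_j+xBz_j^{(1/q)}.
\]
Since $B^{(q)}=B$ and $B^2=0$, we have $By_j^{(q)}=Bz_j^{(q)}$. Therefore
\begin{equation}\label{eqn:line}
(x-x^Q)By_j^{(q)}+y_j^{(Q)}=(x-x^Q)Bz_j^{(q)}+z_{j+1}+x^QBz_j^{(q)}=y_{j+1}.
\end{equation}
Define $\Lambda(X)$ by (i). Then $\Lambda(X)-\Lambda(X)^{(Q)}=(x-x^Q)B+U$, where $U=T-T^{(Q)}$. We look for $\Lambda(Y_j)$ in the form $y_j+\eta_j$. By \eqref{eqn:line}, the relations \eqref{eqn:periodic} become
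\begin{equation}\label{eqn:eta}
\eta_{j+1}=Uy_j^{(q)}+\bigl((x-x^Q)B+U\bigr)\eta_j^{(q)}+\eta_j^{(Q)}.
\end{equation}
Note that $U\in\mathcal S_{-3q}$, $y_j\in\mathcal S_1$ and $(x-x^Q)B+U\in\mathcal S_Q$. If $\eta_j\in\mathcal S_{-2q}$, then the three terms on the right of \eqref{eqn:eta} lie in
\[
\mathcal S_{-2q},\qquad\mathcal S_{-Q},\qquad\mathcal S_{-2qQ}
\]
respectively. Since $Q\ge2q$, their sum lies in $\mathcal S_{-2q}$. So the right side of \eqref{eqn:eta} defines a map from tuples $(\eta_j)$ in $\mathcal S_{-2q}$ to tuples in $\mathcal S_{-2q}$.

Series in $\mathcal S_{-2q}$ vanish at $T=0$. If two tuples agree modulo the terms of total degree at least $b$ in $T$, then their images agree modulo the terms of total degree at least $qb$. So the iterates of the zero tuple converge to a solution of \eqref{eqn:eta} in $\mathcal S_{-2q}$. This defines $\Lambda$.

Setting $T=0$ and $x=\xi\in\F_Q$ sends $\Lambda(X)$ to $Z+\xi B$ and $\Lambda(Y_j)$ to $(z+\xi Bz^{(1/q)})^{(Q^j)}$, which gives (ii). Finally, $\Lambda(X)$ and all of the $\Lambda(Y_j)$ lie in $\mathcal S_1$, which gives (iii).
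\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Fix $Z_*\in\Mat_m(\F_Q)$ and a function $h_*\colon\Mat_{m\times s}(L)\to K$. Every function on $\Mat_{m\times s}(L)$ is given by a polynomial of total degree at most $c_0=ms|L|$. Choose a power $E$ of $p$ with $E>c_0$, and then a polynomial $F$ of degree at most $c_0$ with $F(z)=h_*(z)^E$ for all $z$. Let $\tau=(E-1,\dots,E-1)$ and
\[
f=(X-Z_*)^\tau F(Y_0)\in\mathcal R.
\]
Fix an expansion of $f$ as in \eqref{eqn:frob}, and let $h=f_\tau$. We claim that $P\mapsto h(P)$ is the required extension.

Take a point $P$ and a direction $i$, and let $\Lambda$ be given by Claim \ref{clm:taylor}. Let $\varphi\in K[x]$ be the result of setting $T=0$ in $\Lambda(h)$. By (ii), $h(u_i(\xi)P)=\varphi(\xi)$ for all $\xi\in\F_Q$.

Now apply $\Lambda$ to \eqref{eqn:frob}, and work modulo the ideal $(T_1^E,\dots,T_N^E)$. Modulo this ideal, $\Lambda(f_\beta)^E$ is congruent to its value at $T=0$. By (i), the coefficient of $T^\tau$ in $\Lambda(X^\beta)$ is $1$ if $\beta=\tau$, and is $0$ for every other $\beta$ in \eqref{eqn:frob}. Hence
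\begin{equation}\label{eqn:cartier}
\text{the coefficient of $T^\tau$ in $\Lambda(f)$ is }\varphi(x)^E.
\end{equation}
The polynomial $f$ has total degree at most $N(E-1)+c_0$. So (iii) and \eqref{eqn:cartier} give
\[
E\deg\varphi\le N(E-1)+c_0+3qN(E-1)<E(w+1).
\]
Thus $\deg\varphi\le w$, and $h$ defines an element of $\mathcal W$.

Finally, let $P=(Z_*,z)$ and set $x=0$. Then $\Lambda(f)$ becomes $T^\tau$ times a series whose constant term is $F(z)$. By \eqref{eqn:cartier}, $\varphi(0)^E=F(z)=h_*(z)^E$. Therefore $h(P)=h_*(z)$.
\end{proof}

\section{The rank estimate and final proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rank}}\label{sec:rankproof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We will find a basis of $K^\Omega$ in which almost every function sums to zero on every line.

Let $n_1$ be the size of a fiber, so that $|\Omega|=Q^Nn_1$. For each fiber, consider the determinant of the $n_1\times n_1$ matrix of values of $h_1,\dots,h_{n_1}\in\mathcal W$ on that fiber. By Lemma \ref{lem:extend}, this is a nonzero polynomial function of $(h_1,\dots,h_{n_1})\in\mathcal W^{n_1}$. There are finitely many fibers and $K$ is infinite, so we can choose the $h_j$ to form a basis on every fiber at once. The monomials $Z^e$ with $e\in\{0,\dots,Q-1\}^N$ form a basis of the functions on $\Mat_m(\F_Q)$. It follows that the functions
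\begin{equation}\label{eqn:basis}
(Z,z)\mapsto Z^e\,h_j(Z,z),\qquad e\in\{0,\dots,Q-1\}^N,\quad1\le j\le n_1,
\end{equation}
form a basis of $K^\Omega$.

Fix an integer $\lambda$, depending only on $p$ and $N$, with $p^\lambda\ge6N$. Call $e$ \textbf{good} if there is some $b\in\{a+\lambda,a+2\lambda,\dots\}$ with $b\le2a$ such that
\[
(e_\nu\bmod p^b)<p^{b-\lambda}\qquad\text{for all }\nu.
\]
This says that all of the $e_\nu$ have zero digits, in base $p$, in the positions $b-\lambda,\dots,b-1$. Different values of $b$ concern disjoint sets of positions. So the proportion of vectors $e$ that are not good is
\begin{equation}\label{eqn:bad}
\bigl(1-p^{-\lambda N}\bigr)^{\lfloor a/\lambda\rfloor}.
\end{equation}
We choose $a_0$ so that this is at most $\delta/2$ for all $a\ge a_0$.

Suppose that $e$ is good, with witness $b$. On a line, the function \eqref{eqn:basis} is given by a polynomial
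\[
\varphi(x)\prod_{\nu=1}^N\zeta_\nu(x)^{e_\nu},
\]
where $\deg\varphi\le w$ and each $\zeta_\nu$ has degree at most $1$. Write $e_\nu=e'_\nu+p^be''_\nu$ with $e'_\nu<p^{b-\lambda}$. Then $\zeta_\nu^{p^be''_\nu}$ is a polynomial in $x^{p^b}$. Since $w\le4Nq\le4Np^{b-\lambda}$, we have
\[
Np^{b-\lambda}+w\le5Np^{b-\lambda}<p^b-N.
\]
So every monomial $x^t$ that occurs satisfies
\begin{equation}\label{eqn:exponents}
(t\bmod p^b)<p^b-N\qquad\text{and}\qquad t\le N(Q-1)+w<(N+1)(Q-1).
\end{equation}
Recall that $\sum_{x\in\F_Q}x^t=0$ unless $t=j(Q-1)$ for some $j\ge1$. In that case the second part of \eqref{eqn:exponents} gives $j\le N$. Since $p^b$ divides $Q$, we then have $(t\bmod p^b)=p^b-j$, which contradicts the first part. So the function \eqref{eqn:basis} sums to zero on every line.

We have found $(1-\delta/2)|\Omega|$ linearly independent vectors that are orthogonal to every column of the incidence matrix of $\Omega$. The rank of a matrix does not change when the field is extended, so this matrix has rank at most $\delta|\Omega|/2$ over $\F_p$. Let $H$ be the hypergraph on the set $\Omega'$ from Claim \ref{clm:girth}. It is $Q$-uniform and $D$-regular, it has girth at least $2\ell$, and its incidence matrix is a submatrix of that of $\Omega$. Thus $\rank_p(H)\le\delta|\Omega|/2\le\delta|V(H)|$. Since $a_0$ does not depend on $\ell$, we are done.
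\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

The hypergraphs just constructed have perfect matchings, since the lines of any one direction form one. To create an obstruction, we split each vertex into a randomly chosen number of copies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be the largest even power of $p$ that is at most $r$, and let $D=\D(\D-1)$. For large $r$ we have $D\le(p^2Q)^{2C}\le Q^{4C}$. Apply Theorem \ref{thm:rank} with $4C$ in place of $C$ and with $\delta=1/(10\log p)$. For $r\ge r_0$ and any $\ell\ge3$, this gives a $Q$-uniform $D$-regular hypergraph $H$ of girth at least $\ell$ whose incidence matrix $A$ has rank at most $\delta n_0$ over $\F_p$, where $n_0=|V(H)|$. The column space of $A$ thus has at most $e^{n_0/10}$ elements.

Choose $c(v)\in\{\D-1,\D\}$ uniformly and independently for each $v\in V(H)$. A fixed vector in $\F_p^{V(H)}$ agrees with $c\bmod p$ in each coordinate with probability at most $1/2$. By Hoeffding's inequality, it agrees in more than $3n_0/4$ coordinates with probability at most $e^{-n_0/8}$. So we can fix $c$ such that
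\begin{equation}\label{eqn:far}
\text{$c\bmod p$ differs from every vector in the column space of $A$ in at least $n_0/4$ places.}
\end{equation}

\medskip\noindent\emph{Splitting the vertices.}
Replace each vertex $v$ by a \textbf{cloud} of $c(v)$ vertices, and share the $D$ edges at $v$ equally among them. We call these the \textbf{outer} edges. If $c(v)=\D-1$, then each vertex of the cloud now has degree $\D$. If $c(v)=\D$, then each has degree $\D-1$. In this case we partition the cloud into sets of size $p$ and add these sets as \textbf{inner} edges. The resulting hypergraph $H'$ is $\D$-regular, and its edges have sizes $Q$ and $p$.

We check that $H'$ has girth at least $\ell$. The inner edges are disjoint, so a Berge cycle in $H'$ uses at least one outer edge. An outer edge meets each cloud at most once, so the cycle enters and leaves it through different clouds. Dropping the inner edges and contracting the clouds therefore gives a nontrivial closed trail in the incidence graph of $H$. This trail contains a cycle, which is no longer than the one we started with.

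\medskip\noindent\emph{Padding the edges.}
Enlarge each edge of $H'$ to size $r$ by adding new vertices of degree one. Let $S$ be the total number of new vertices. If $S=0$, let $H_\ell=H'$. Otherwise take a bipartite graph $J$ of girth at least $2\ell$ in which the left vertices have degree $S$ and the right vertices have degree $\D$. Such graphs exist for all degrees and girths \cite{FLSUW}; for $S=1$ a star will do. For each left vertex of $J$, take a copy of the padded hypergraph, and match its $S$ new vertices with the $S$ edges of $J$ at that left vertex. For each right vertex of $J$, identify the $\D$ new vertices that are matched with its edges.

The resulting hypergraph $H_\ell$ is $r$-uniform and $\D$-regular. A Berge cycle that avoids the identified vertices is a cycle in one copy of $H'$. Any other Berge cycle gives a closed trail in $J$, and so it passes through at least $\ell$ identified vertices. Hence $H_\ell$ has girth at least $\ell$.

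Let $t$ be the number of copies of $H'$ in $H_\ell$. Each copy has at most $\D n_0$ vertices in its clouds, and hence at most $\D^2n_0$ edges. Therefore
\begin{equation}\label{eqn:size}
n:=|V(H_\ell)|=\frac r\D\,|E(H_\ell)|\le r\D n_0t.
\end{equation}

\medskip\noindent\emph{Counting unsaturated vertices.}
Let $M$ be a $k$-matching in $H_\ell$, where $p$ does not divide $k$. Fix one copy of $H'$, and let $\mathbf x\in\{0,1\}^{E(H)}$ record which of its outer edges are in $M$. Suppose that every vertex in the cloud of $v$ is saturated. We add up the degrees of these vertices in $M$. Each inner edge contributes $0$ or $p$, and so
\[
k\,c(v)\equiv(A\mathbf x)_v\pmod p.
\]
The vector $k^{-1}A\mathbf x$ lies in the column space of $A$. So by \eqref{eqn:far}, at least $n_0/4$ clouds in this copy contain an unsaturated vertex. Summing over the copies and using \eqref{eqn:size}, we find at least $n/(4r\D)$ unsaturated vertices. Hence $r|M|\le kn-n/(4r\D)$, as required.
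\end{proof}

\section{The random regular case}\label{sec:random}

We use the pairing model. There are $n$ vertices with $\D$ slots each, and $\mu=\D n/r$ edges with $r$ slots each. The two sets of slots are paired by a uniformly random bijection. For fixed $r\ge3$ and $\D$, the resulting hypergraph is simple with probability bounded away from zero, and conditioned on this it is distributed as $\cH(n,r,\D)$ \cite{BG,CFMR}. So it suffices to prove our statements in the pairing model, where we count incidences with multiplicity.

\subsection{$k$-matchings and $k$-independent sets}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Put
\[
\kappa=\frac k\D,\qquad\sigma^2=\D\kappa(1-\kappa),\qquad\pi=\P[\Bin(\D,\kappa)=k].
\]
Our assumption gives $\sigma^2\ge\frac12\min\{k,\D-k\}\ge16r^2$. The value $k$ is both the mean and the mode of $\Bin(\D,\kappa)$. By Chebyshev's inequality, at least $3/4$ of the mass lies within $2\sigma$ of $k$, where there are at most $5\sigma$ integers. Thus
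\begin{equation}\label{eqn:sigma}
\sigma\ge4r\qquad\text{and}\qquad\pi\ge\frac1{7\sigma}.
\end{equation}

Let $W$ be the number of sets of $\kappa\mu=kn/r$ edges that cover every vertex exactly $k$ times. The slots of a fixed set of $\kappa\mu$ edges are paired with a uniformly random set of $kn$ vertex slots. So
\begin{equation}\label{eqn:first}
\E[W]=\binom{\mu}{\kappa\mu}\frac{\binom\D k^n}{\binom{\D n}{kn}}\ge\binom\mu{\kappa\mu}\pi^n.
\end{equation}

Now consider two sets of $\kappa\mu$ edges. The indicators that a uniformly random edge belongs to the first set and to the second set are $\mathrm{Bernoulli}(\kappa)$ variables with some correlation $\rho\in[-1,1]$. Let $P_\rho$ be their joint law, and let $I(\rho)$ be their mutual information. By the usual entropy bounds for multinomial coefficients, the number of pairs of sets with a given $\rho$ is at most
\[
n^{O(1)}\binom\mu{\kappa\mu}^2e^{-\mu I(\rho)}.
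\]
Given that the first indicator is $1$, or is $0$, the second has mean $\kappa+\rho(1-\kappa)$, or $\kappa-\rho\kappa$, respectively. Applying Pinsker's inequality in each case gives
\begin{equation}\label{eqn:info}
I(\rho)\ge2\kappa\rho^2(1-\kappa)^2+2(1-\kappa)\rho^2\kappa^2=2\kappa(1-\kappa)\rho^2.
\end{equation}

The pairing carries the two indicators over to the $\D n$ vertex slots. There they are distributed as independent samples from $P_\rho$, conditioned on having empirical law exactly $P_\rho$. The event on which we condition has probability at least $(\D n+1)^{-4}$. So the probability that both sets are counted by $W$ is at most $n^{O(1)}\psi(\rho)^n$, where $\psi(\rho)$ is the probability that, in $\D$ independent samples from $P_\rho$, both coordinates sum to $k$.

To bound $\psi$, let $g\colon\{0,1\}^\D\to\{0,1\}$ be the indicator that the coordinates sum to $k$. Let $\hat g(S)$ be its coefficients in the orthonormal basis $\prod_{i\in S}(x_i-\kappa)/\sqrt{\kappa(1-\kappa)}$ for the $\kappa$-biased measure. Then $\hat g(\emptyset)=\pi$ and $\sum_S\hat g(S)^2=\pi$. Also $\hat g(S)=0$ when $|S|=1$, since each $x_i$ has mean $\kappa$ given that $g=1$. Hence
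\begin{equation}\label{eqn:psi}
\psi(\rho)=\sum_S\rho^{|S|}\hat g(S)^2\le\pi^2+\rho^2\pi\le\pi^2e^{\rho^2/\pi}.
\end{equation}
There are $O(n)$ possible values of $\rho$. Combining \eqref{eqn:first}, \eqref{eqn:info} and \eqref{eqn:psi}, we get
\[
\frac{\E[W^2]}{\E[W]^2}\le n^{O(1)}\max_\rho\ \exp\Bigl\{n\rho^2\Bigl(\frac1\pi-\frac{2\sigma^2}r\Bigr)\Bigr\}=n^{O(1)},
\]
because $2\sigma^2/r\ge8\sigma\ge1/\pi$ by \eqref{eqn:sigma}. So $\nu_k=kn/r$ with probability at least $n^{-O(1)}$.

Exchanging the partners of two slots affects at most two edges, and so it changes $\nu_k$ by at most $2$. The bounded differences inequality for random bijections \cite{McD} gives
\[
\P\bigl[\,|\nu_k-\E[\nu_k]|\ge n^{2/3}\bigr]\le2e^{-\Omega(n^{1/3})}.
\]
For large $n$ this is smaller than the probability that $\nu_k=kn/r$. Therefore $\E[\nu_k]\ge kn/r-n^{2/3}$, and w.h.p.\ $\nu_k\ge kn/r-2n^{2/3}$.
\end{proof}

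\begin{proof}[Proof of Corollary \ref{cor:ind}]
The dual of a $\D$-uniform $r$-regular hypergraph on $n'$ vertices is an $r$-uniform $\D$-regular hypergraph on $n=rn'/\D$ vertices. It has the same girth, and its $k$-independent sets are the $k$-matchings of the original. Likewise, the dual of the pairing model is the pairing model with $r$ and $\D$ exchanged. Since $kn'/\D=kn/r$, the two assertions follow from the proof of Theorem \ref{thm:random} and from Theorem \ref{thm:main}, with $r$ and $\D$ exchanged.
\end{proof}

\subsection{Local algorithms}

Two almost perfect matchings that are close together differ in a small and unusually dense set of edges. We first show that the random hypergraph has no such set.

\begin{claim}\label{clm:expand}
Fix $r\ge3$ and $\D\ge2$, and let $\xi>0$ be sufficiently small. Then w.h.p., for every $j$ with $\xi n/2\le j\le\xi n$, every set of $j$ edges covers at least $(r-5/4)j$ vertices.
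\end{claim}

\begin{proof}
Fix $j$ edges, and reveal the partners of their $rj$ slots one at a time. Each partner lies in a vertex that has already been seen with probability at most $rj\D/(\D n-rj)\le2r\xi$. If the edges cover fewer than $(r-5/4)j$ vertices, then this happens more than $5j/4$ times. So the expected number of bad sets of size $j$ is at most
\[
\binom\mu j\,2^{rj}(2r\xi)^{5j/4}\le\Bigl(\frac{2e\D}{r\xi}\cdot2^r(2r\xi)^{5/4}\Bigr)^j.
\]
This is at most $2^{-j}$ when $\xi$ is small, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Fix $\xi\le1/(4r)$ as in Claim \ref{clm:expand}. Consider a local algorithm of radius $R$ that leaves each vertex uncovered with probability $\omega$. We will show that $\omega\ge\xi/6$, and so we may assume that $\omega\le1/2$. In a hypergraph of high girth, each edge is then selected with probability $\alpha=(1-\omega)/\D\in[1/(2\D),1/2]$.

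Let $M$ be the output of the algorithm. Let $M_t$ be the output after each label has been resampled, independently, with probability $t$. In a hypergraph of high girth, $\eta(t)=\P[e\in M\setminus M_t]$ is a polynomial in $t$ that does not depend on the edge $e$. We have $\eta(0)=0$ and $\eta(1)=\alpha(1-\alpha)\ge1/(4\D)$. So we can fix $t$ with $\eta(t)\D/r=\xi/3$.

Now run the algorithm on the random hypergraph, and discard every edge whose ball of radius $2R+4$ is not a tree. The expected number of cycles of each fixed length is bounded, so w.h.p.\ only $o(n)$ edges are discarded. What remains of $M$ and of $M_t$ is almost surely a matching. Given the hypergraph, the status of each edge or vertex is independent of the status of all but boundedly many others. So by Chebyshev's inequality, w.h.p.\ $M$ leaves $\omega n+o(n)$ vertices uncovered, and each of $M\setminus M_t$ and $M_t\setminus M$ has $\xi n/3+o(n)$ edges.

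Let $j=2\xi n/3+o(n)$ be the size of the symmetric difference of $M$ and $M_t$. A vertex covered by $M_t\setminus M$ is either covered by $M\setminus M_t$ or left uncovered by $M$. So these $j$ edges cover at most $rj/2+\omega n+o(n)$ vertices. By Claim \ref{clm:expand},
\[
\omega n+o(n)\ge\Bigl(\frac r2-\frac54\Bigr)j\ge\frac j4,
\]
and hence $\omega\ge\xi/6$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:rmk}

Theorem \ref{thm:main} does apply to $k=1$, but in that case it does not separate high girth from random. The random hypergraph needs $\D$ of order $e^r$ to have an almost perfect matching, and Theorem \ref{thm:rank} only reaches degrees that are polynomial in $r$. The limitation comes from the bound $w=N(3q+1)$ in Lemma \ref{lem:extend}, since more directions require larger matrices.

On the other hand, Section \ref{sec:mainproof} needs much less than Theorem \ref{thm:rank} provides. Suppose only that $\rank_p(H)\le(1-\gamma)n_0$ for a fixed $\gamma>0$. Then, within any coset of the column space, some $\gamma n_0$ coordinates are determined by the others. So the random vector $c$ lies in a given coset with probability at most $2^{-\gamma n_0}$. A union bound over vectors of small support gives \eqref{eqn:far} with $1/4$ replaced by a positive constant depending on $\gamma$ and $p$. The rest of the argument is unchanged, provided that $p\le r$.

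It follows that if Question \ref{q:perfect} has a positive answer for some $r$ and some even $\D$, then every sequence of $r$-uniform $\D(\D-1)$-regular hypergraphs with girth tending to infinity has rank $n-o(n)$ modulo $2$. This suggests that the following should be settled first.

\begin{opq}
Fix $r\ge3$. Is there a $D$ such that every sequence of $r$-uniform $D$-regular hypergraphs $H$ with girth tending to infinity satisfies $\rank_2(H)=(1-o(1))|V(H)|$?
\end{opq}

By Theorem \ref{thm:rank}, such a $D$ must exceed every fixed power of $r$ when $r$ is a large power of $4$. If no such $D$ exists, then no even $\D$ works in Question \ref{q:perfect}.

We have made no attempt to optimize the range of $k$ in Theorem \ref{thm:random}.

\begin{opq}
What is the smallest $k$ for which regular hypergraphs of arbitrarily high girth can have smaller $k$-matchings than random ones? In particular, is it $k=1$?
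\end{opq}

Finally, our obstruction relies on constraints that must hold with equality. We see no such constraints for independent sets in graphs, where Question \ref{q:worse} may need a different idea.

\begin{opq}
Is there a $\D$ and a sequence of $\D$-regular graphs with girth tending to infinity whose independence ratio is smaller than that of the random $\D$-regular graph?
\end{opq}

\end{document}
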